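\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{On pointwise growth in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where and how fast the orthonormal polynomials of a single measure from the Steklov class can grow. Up to a factor $\exp(C\ln^\kappa n)$, where $\kappa=(\sqrt5-1)/2$, the growth available to $\max_{j\le n}|\phi_j|^2$ is the radial growth available to a positive harmonic function, and this $\kappa$ is sharp. In particular, the growth exponent $t$ can be reached at every point of a set if and only if its Hausdorff dimension is at most $1-2t$.
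\end{abstract}
\maketitle

\section{Introduction}

Let $m$ be the normalized Lebesgue measure on $\T=\partial\D$ and let $d\sigma=w\,dm+d\sigma_s$ be a probability measure with infinite support. We write $\phi_n(z)=\phi_n(z,\sigma)$ for its orthonormal polynomials with positive leading coefficients, and $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$. The polynomial $\phi_n^*$ has no zeros in $\overline\D$, and
\[
\sqrt{1-|\gamma_n|^2}\,\phi_{n+1}^*=\phi_n^*-\gamma_nz\phi_n,\qquad \phi_0=1,
\]
where $\gamma_n\in\D$ are the Schur parameters. We will need two standard relations (see \cite{sim,szego}):
\begin{equation}\label{kernel}
\phi_n^*(0)\phi_n^*(z)=\sum_{j=0}^n\overline{\phi_j(0)}\phi_j(z),\qquad
1\le\phi_n^*(0)^2\le\exp\Bigl(-\int\ln w\,dm\Bigr).
\end{equation}
The first one does not require $\sigma$ to be normalized. For $\delta\in(0,1)$, the Steklov class $S_\delta$ consists of the probability measures with $w\ge\delta$ a.e.

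Steklov \cite{stek} expected the orthonormal polynomials of a strictly positive weight on an interval to be bounded at each interior point. Rakhmanov \cite{r1,r2} disproved this and showed that the elementary bound $|\phi_n|^2\le(n+1)/\delta$ is nearly attained. Aptekarev, Denisov and Tulyakov \cite{adt} proved that it is attained in order of magnitude. They also showed that for every positive sequence $\epsilon_n\to0$ there is $\sigma\in S_\delta$ with $\|\phi_n\|_\infty\ge\epsilon_n\sqrt n$ along a subsequence. Continuous and bounded weights were treated in \cite{amb,den}. Denisov and Rush \cite{dr} computed the Schur parameters of examples with logarithmic growth, and Bessonov \cite{bes} found restrictions on the parameters of Steklov measures.

These examples give large values in one degree, or along a sparse sequence of degrees, either at a chosen point or in the uniform norm. They leave open two basic questions about an individual measure. On which sets can Steklov's conjecture fail, and at what rate? What growth can be sustained as $n$ runs through all the integers? We answer both in terms of
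\[
\cM_n(z)=\max_{0\le j\le n}|\phi_j(z,\sigma)|\qquad\text{and}\qquad \kappa=\frac{\sqrt5-1}{2}=0.618\ldots
\]

\begin{theorem}\label{th1}
Let $\delta\in(0,1)$.

{\rm(a)} For every $\sigma\in S_\delta$ there is a positive harmonic function $u$ in $\D$ such that
\[
\cM_n(z)^2\le(\ln n)^4\,u\bigl((1-1/n)z\bigr),\qquad z\in\T,\quad n\ge2 .
\]

{\rm(b)} For every positive harmonic function $u$ in $\D$ with $u(0)=1$ there is an absolutely continuous $\sigma\in S_\delta$, whose density belongs to $L^p$ for all $p<\infty$, such that
\begin{equation}\label{main}
\cM_n(z)^2\ge c(\delta)\,e^{-C\ln^\kappa n}\,u\bigl((1-1/n)z\bigr),\qquad z\in\T,\quad n\ge2 .
\end{equation}
Here $c(\delta)>0$ and $C$ is an absolute constant.
\end{theorem}

The loss in \eqref{main} is unavoidable and has the correct order.

\begin{theorem}\label{th2}
Let $\delta\in(0,1)$ and $z\in\T$. For every $\sigma\in S_\delta$,
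\begin{equation}\label{upper}
\cM_n(z)^2\le n\exp\Bigl(-\frac1{20}\ln^\kappa n\Bigr)\qquad\text{for infinitely many }n .
\end{equation}
On the other hand, there is $\sigma\in S_\delta$ such that $\cM_n(z)^2\ge n\exp(-C\ln^\kappa n)$ for all large $n$, with an absolute constant $C$.
\end{theorem}

Theorem \ref{th1} leads to a description of the sets of power growth. Put
\[
\overline\chi_\sigma(z)=\limsup_{n\to\infty}\frac{\ln\cM_n(z)}{\ln n}=\limsup_{n\to\infty}\frac{\ln^+|\phi_n(z)|}{\ln n},\qquad
\underline\chi_\sigma(z)=\liminf_{n\to\infty}\frac{\ln\cM_n(z)}{\ln n}.
\]

\begin{corollary}\label{cor1}
Let $\delta\in(0,1)$ and let $a:\T\to[0,1/2]$ be an arbitrary function. A measure $\sigma\in S_\delta$ with $\overline\chi_\sigma\ge a$ everywhere on $\T$ exists if and only if
\[
\dim_H\{a\ge t\}\le1-2t\qquad\text{for all }t\in(0,1/2].
\]
The same is true for $\underline\chi_\sigma$, with packing dimension in place of Hausdorff dimension.
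\end{corollary}

In Steklov's original setting, one considers the polynomials $P_n$ orthonormal with respect to a weight $\rho\in L^1[-1,1]$ with $\inf\rho>0$. We call such $\rho$ a Steklov weight.

\begin{corollary}\label{cor2}
Let $x_0\in(-1,1)$. Every Steklov weight satisfies $\max_{j\le n}P_j(x_0)^2\le n\exp(-\frac1{21}\ln^\kappa n)$ for infinitely many $n$, and some Steklov weight satisfies $\max_{j\le n}P_j(x_0)^2\ge n\exp(-C\ln^\kappa n)$ for all large $n$. If $t\in(0,1/2]$, $E\subset[-1,1]$ and $\dim_HE\le1-2t$, then some Steklov weight satisfies $\limsup_n\ln|P_n(x)|/\ln n\ge t$ for every $x\in E$.
\end{corollary}

{\bf Remark.} For $\sigma\in S_\delta$ with real Schur parameters, $\ln\phi_n(1)=-\sum_{j<n}\gamma_j+O(1)$. By \eqref{upper}, the record lows of these sums cannot follow $-\frac12\ln n$ with an error $o(\ln^\kappa n)$. Informally, $\kappa$ arises as follows. Suppose that $\ln\cM_n^2$ stays within $x^\kappa$ of $x=\ln n$. Then $|\phi_n|$ has about $X^{1/\kappa-1}$ peaks at which the deficit is below $X$. Each of them requires a unit of entropy at distance $e^{-X}$ from the point, and this entropy is subtracted from $\ln|\phi_n|^2$ when $\ln n=X$. The balance $1/\kappa-1=\kappa$ gives the golden ratio.

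{\bf Remark.} One step of our construction (Lemma \ref{step}) is an approximate form of the decoupling method of \cite{adt}, also used in \cite{den,dr}. The main new difficulty is to perform such steps at all scales on overlapping sets without losing the lower bound on the weight. The proof of \eqref{upper} rests on Khrushchev's formula \cite{khr} and the entropy identity of Bessonov and Denisov \cite{bd}. For Fourier series, the dimension of sets of power growth was studied by Aubry \cite{aub} and by Bayart and Heurteaux \cite{bh1,bh2}. We do not address growth slower than $\exp(C\ln^\kappa n)$ or almost everywhere asymptotics; for the latter, see \cite{bd,den2} and the references there.
\smallskip

The letters $C,c$ denote positive absolute constants, which may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. Functions of $z=e^{i\theta}\in\T$ are identified with $2\pi$-periodic functions of $\theta$. The Fourier coefficients are $\hat f(l)$ and the Poisson integral is $\cP[f]$. For $f>0$, we let $D[f]$ be the outer function with $|D[f]|^2=f$ on $\T$ and $D[f](0)>0$; its argument is normalized to vanish at the origin.

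Theorems \ref{th1} and \ref{th2} are proved in Sections 2 and 3, and the Corollaries in Section 4. The proofs of two Lemmas from Section 2 are postponed to the Appendix.

\section{Proof of Theorem \ref{th1}}

We first introduce a way to say that a function is smooth at scale $1/N$. For $N\ge2$, let $\cR(N)$ be the class of periodic functions $f(\theta)$ that extend analytically and without zeros to the strip $|\Im\theta|<1/N$ and satisfy $|f'|\le N|f|$ there. The following properties are checked in the Appendix.

\begin{lemma}\label{reg}
{\rm(i)} The class $\cR(N)$ increases with $N$ and is preserved by $f\mapsto1/f$ and $f\mapsto\bar f$. Moreover, $\cR(N)\cdot\cR(N')\subset\cR(N+N')$.

{\rm(ii)} If $f\in\cR(N)$, then $|f|\le e\|f\|_{L^\infty(\T)}$ in the strip, and $|\hat f(l)|\le e\|f\|_{L^\infty(\T)} e^{-|l|/N}$.

{\rm(iii)} If $f$ is analytic and $\Re f>0$ for $|\Im\theta|<1/N$, then $f\in\cR(4N)$.

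{\rm(iv)} If $f\in\cR(N)$ is positive on $\T$, then $D[f]\in\cR(CN\ln N)$.
\end{lemma}

Let $\beta=1/\kappa=1+\kappa$, so that $\beta^2=\beta+1<3$, and let $s_k=k^\beta$. The construction has steps numbered by $k\ge k_0$, where $k_0$ is large. Step $k$ involves four scales $N_k<d_k<n_k<L_k$:
\[
n_k=2\lceil\exp(k^{\beta+1})\rceil,\qquad N_k=k^{-9}n_k,\qquad d_k=\lceil k^{-6}n_k\rceil,\qquad L_k=k^7n_k .
\]
Notice that
\begin{equation}\label{scales}
\ln^\kappa n_k\sim s_k\sim\ln(n_{k+1}/n_k),\qquad \ln n_k\sim ks_k=o(k^3).
\end{equation}
In this section and in the Appendix, $o(1)$ refers to $k_0\to\infty$ and is uniform in $k\ge k_0$ and in $u$. A quantity is \emph{negligible} if, for every $p$, it is at most $C_pn_k^{-p}$ in absolute value, with $C_p$ depending only on $p$. For functions, this refers to the uniform norm on $\T$.

Let $J\le n_k^C$. By Lemma \ref{reg}(ii) and \eqref{scales},
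\begin{equation}\label{tail}
f\in\cR(CJ/k^3),\quad\|f\|_\infty\le n_k^C\quad\Longrightarrow\quad\sum_{|l|\ge J}|\hat f(l)|\ \text{ is negligible}.
\end{equation}
We say that $g$ \emph{has gap $J$} if $\sum_{|l|<J}|\hat g(l)|$ is negligible. Convolving the coefficients and using \eqref{tail} with $J/2$, we get
\begin{equation}\label{gap}
g\text{ has gap }J,\quad f\in\cR(CJ/k^3),\quad\|f\|_\infty,\|g\|_\infty\le n_k^C\quad\Longrightarrow\quad fg\text{ has gap }J/2 .
\end{equation}

Fix $u$ as in part (b), and let $G$ be analytic in $\D$ with $\Re G=u$ and $G(0)=1$. Define
\[
G_k(z)=G(e^{-1/N_k}z),\qquad \ell_k=\ln\bigl(1+e^{-3s_k}G_k\bigr),\qquad F_k=c_k\exp\frac{\ell_k^2}{s_k+\ell_k},
\]
where $c_k\in(1/2,1)$ is chosen to make $F_k(0)=1$. In the disk $|z|<e^{1/N_k}$ we have $\Re\ell_k>0$ and $|\Im\ell_k|<\pi/2$. The identity $\ell^2/(s+\ell)=\ell-s+s^2/(s+\ell)$ shows that
\begin{equation}\label{Fk}
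\alpha_k:=\arg F_k=\Bigl(1-\frac{s_k^2}{|s_k+\ell_k|^2}\Bigr)\Im\ell_k,\qquad
\tfrac12e^{-4s_k}(1+\Re G_k)\le|F_k|\le1+|G_k| .
\end{equation}
In particular, $\Re F_k>0$ in that disk. By Lemma \ref{reg}(iii), the restrictions of $G_k$, $F_k$ and $\Re(1/F_k)$ to $\T$ belong to $\cR(4N_k)$. From \eqref{Fk},
\[
|\tan\alpha_k|\le|\tan\Im\ell_k|\le e^{-3s_k}|G_k|,\qquad \cos\alpha_k\ge\frac{s_k^2}{|s_k+\ell_k|^2}.
\]
On $\T$, we also have $|G_k|\le3N_k$, and so $|\ell_k|\lesssim ks_k$. Thus the function
\[
\lambda_k=\frac{1+|\sin\alpha_k|}{1-|\sin\alpha_k|}\le\min\Bigl(e^{2|\tan\alpha_k|},\frac4{\cos^2\alpha_k}\Bigr)
\]
satisfies, on $\T$,
\begin{equation}\label{lambda}
\ln\lambda_k\le2e^{-3s_k}|G_k|,\qquad\lambda_k\le4\bigl(1+|\ell_k|/s_k\bigr)^4\lesssim k^4 .
\end{equation}

The next Lemma describes one step. A smooth weight $W$ is multiplied by a rapidly oscillating factor $T$, after which the polynomial of degree $n_k$ can be written down.

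\begin{lemma}\label{step}
Let $W\in\cR(5d_k)$ and $1/2\le W\le n_k$ on $\T$. Write $n=n_k$, $F=F_k$, and put
\[
Q=\frac1{2D[W\Re(1/F)]},\qquad\omega=z^n\frac{\overline Q}{2Q}\Bigl(1-\frac F{\overline F}\Bigr),\qquad T=\frac{1-|\omega|^2}{|1+\omega|^2},\qquad\psi=\frac{n\theta}2-\arg Q .
\]
Then the following statements hold.
\begin{itemize}
\item[1.] $4|Q|^2\ge|F|/W$ and $n/3\le\psi'\le n$.
\item[2.] $\lambda_k^{-1}\le T\le\lambda_k$, $T\in\cR(Ck^4n)$, and $T-1$ has gap $n/2$.
\item[3.] If $w\ge1/2$ is a weight and $\max_{|l|\le n}|\hat w(l)-\widehat{WT}(l)|$ is negligible, then so is
\[
\Re\bigl(z^{-n/2}\phi_n(z,w\,dm)\bigr)-2|Q|\cos\psi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $Q\in\cR(Cd_k\ln d_k)\subset\cR(n/k^3)$. Together with $\Re(1/F)\le1/|F|$, this gives the first statement. By \eqref{Fk} and \eqref{lambda}, the functions $|F|^{\pm1}$ and $|Q|^{\pm1}$ are bounded by $n^C$.

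On $\T$ we have $|\omega|=|\sin\alpha_k|\le1-ck^{-4}$, and the bounds on $T$ follow. The function $2z^{-n}\omega$ is the difference of two functions from $\cR(3n/k^3)$ that are unimodular on $\T$. Hence $|\omega'|\lesssim n$ for $|\Im\theta|<1/(2n)$, and $|\omega|<1$ for $|\Im\theta|<c/(k^4n)$. Since $T=\Re\frac{1-\omega}{1+\omega}$ on $\T$, it extends to the latter strip with positive real part. So $T\in\cR(Ck^4n)$.

By \eqref{tail}, $\omega$ differs negligibly from $\omega_+=\sum_{l\ge n/2}\hat\omega(l)z^l$. In particular, $\|\omega_+\|_\infty\le1-ck^{-4}$. Therefore $T-1$ differs negligibly from $-2\Re\frac{\omega_+}{1+\omega_+}$, whose spectrum lies in $|l|\ge n/2$. This proves the second statement.

For the third one, define on $\T$
\[
\Omega=Q+z^n\overline Q,\qquad\Lambda=Q/F-z^n\overline{Q/F},\qquad\cE=\Omega+F\Lambda=2Q(1+\omega).
\]
Since $\Re F\cdot\Re(1/F)=1-|\omega|^2$, we have $WT=\Re F/|\cE|^2$. Next, $z^n\overline\Omega=\Omega$ and $z^n\overline\Lambda=-\Lambda$, so $z^n\overline{\cE}=\Omega-\overline F\Lambda$. Solving for $\Omega$ and $\Lambda$ gives
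\[
2\Re F\cdot(\Omega+\Lambda)=(1+\overline F)\cE+(F-1)z^n\overline{\cE},
\]
that is,
\begin{equation}\label{split}
(\Omega+\Lambda)\,WT=\frac{1+\overline F}{2\overline{\cE}}+z^n\,\frac{F-1}{2\cE}.
\end{equation}
With a negligible error, we can replace $\cE$ on the right by $2Q(1+\omega_+)$. This function is analytic and has no zeros in $\overline\D$, and its value at the origin is $a=2Q(0)\in[n^{-C},n^C]$. After the replacement, the first term in \eqref{split} has spectrum in $l\le0$ and mean $1/a$. The second has spectrum in $l>n$, because $F(0)=1$.

Truncating the Taylor series of $Q$ and $Q/F$ at degree $n/2$ turns $\Omega+\Lambda$ into a polynomial $\Upsilon$ with $\deg\Upsilon\le n$ and $\Upsilon(0)=a$. By \eqref{tail}, the change is negligible. Using \eqref{split} and the assumption on $w$, we find that $a\widehat{\Upsilon w}(l)-\delta_{l0}$ is negligible for $0\le l\le n$.

By \eqref{kernel}, the polynomial $K=\phi_n^*(0)\phi_n^*$ satisfies $\widehat{Kw}(l)=\delta_{l0}$ for the same $l$. The matrix of this linear system is the Toeplitz matrix of $w$, and its inverse has norm at most $2$. Thus $K-a\Upsilon$ is negligible. Evaluation at the origin shows that $\phi_n^*(0)^2-a^2$ is negligible, and hence so is $\phi_n^*-(\Omega+\Lambda)$. It remains to observe that $z^{-n/2}\Omega=2|Q|\cos\psi$, that $z^{-n/2}\Lambda$ is purely imaginary, and that $z^{-n/2}\phi_n$ and $z^{-n/2}\phi_n^*$ are complex conjugates.
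\end{proof}

Each step can lower the weight by the factor $\lambda_k$, so the weight has to be raised beforehand. The frequencies needed for this are spread over all earlier scales, and they must not disturb the earlier steps. The following Lemma, proved in the Appendix, makes this possible.

\begin{lemma}\label{back}
There are positive functions $V_k\in\cR(20N_k)$, $k\ge k_0$, such that
\begin{itemize}
\item[1.] $\lambda_{k_0}\cdots\lambda_k\le V_k\le e^{Cs_k}$ on $\T$;
\item[2.] $V_{k+1}-V_k$ has gap $L_k/2$;
\item[3.] $\int V_{k_0}dm=1+o(1)$, and $\sup_k\|V_k\|_p<\infty$ for every $p<\infty$.
\end{itemize}
If $u(\bar z)=u(z)$, then all $V_k$ are even functions of $\theta$.
\end{lemma}

Lemma \ref{step} gives no lower bound near the zeros of $\cos\psi$. We will use a small correction to keep the zeros from two consecutive steps apart.

\begin{lemma}\label{phase}
Let $k>k_0$ and $\tau=k^{-3}$. Suppose that the points $x_\nu\in(-\pi,\pi]$ are $\pi/n_{k-1}$-separated on the circle and that $y_\nu\in\mathbb R$. Then there is a polynomial $g$ with spectrum in $[d_k,3d_k]$ such that $\|g\|_\infty\le2\tau$, $1+\Re g\in\cR(4d_k)$, and
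\[
\bigl|\cos\bigl(y_\nu+\arg D[1+\Re g](e^{ix_\nu})\bigr)\bigr|\ge\tau/5\qquad\text{for all }\nu .
\]
\end{lemma}

\begin{proof}
Put $\xi_\nu=0$ if $|\cos y_\nu|\ge\tau/4$. Otherwise, put $\xi_\nu=1$ for $x_\nu\ge0$ and $\xi_\nu=-1$ for $x_\nu<0$. With $d=d_k$, define
\[
g(\theta)=i\tau\sum_\nu\xi_\nu e^{2id(\theta-x_\nu)}\Bigl(\frac{\sin(d(\theta-x_\nu)/2)}{d\sin((\theta-x_\nu)/2)}\Bigr)^2 .
\]
All terms except the one with $x_\nu$ nearest to $\theta$ add up to $O(\tau n_{k-1}^2/d^2)=o(\tau)$. So $\|g\|_\infty\le2\tau$ and $g(x_\nu)=i\tau\xi_\nu+o(\tau)$. The trigonometric polynomial $\Re g$ is bounded by $2e^3\tau<1$ in the strip $|\Im\theta|<1/d$, and Lemma \ref{reg}(iii) applies to $1+\Re g$.

The function $\ln(1+\Re g)-\Re g$ is $O(\tau^2)$, and its derivative is $O(\tau^2d)$ by Bernstein's inequality. Its harmonic conjugate is therefore $O(\tau^2\ln d)=o(\tau)$. Consequently, $\arg D[1+\Re g]=\frac12\Im g+o(\tau)$. At $x_\nu$ this equals $\tau\xi_\nu/2+o(\tau)$, and the claim follows from the choice of $\xi_\nu$.
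\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(a) If $|\zeta|\ge1$, $z\in\T$ and $0\le r\le1$, then $|rz-\zeta|\ge\frac{1+r}2|z-\zeta|$. Applying this to the zeros of $\phi_j^*$, we get
\begin{equation}\label{radial}
|\phi_j^*(rz)|\ge\Bigl(\frac{1+r}2\Bigr)^j|\phi_j(z)| .
\end{equation}
Since $|\phi_j^*|^2$ is subharmonic, it follows that $\cM_n(z)^2\le4\cP[\cM_n^2]((1-1/n)z)$. By \eqref{kernel}, $\cM_n$ is dominated on $\T$ by the maximal partial sum, up to index $n$, of an orthogonal series whose coefficients have $\ell^2$ norm at most $\delta^{-1/2}$. The Rademacher--Menshov inequality gives
\[
\delta\int\cM_n^2\,dm\le\int\cM_n^2\,d\sigma\lesssim\delta^{-1}\ln^2n .
\]
Hence $h=\sum_{l\ge1}l^{-4}\cM_{2^l}^2$ is integrable. As $\cM_n^2\lesssim h\ln^4n$, we can take $u=C\cP[h]$.
\smallskip

(b) \emph{The construction.} Start with $U_{k_0-1}=1$ and $g_{k_0}=0$, and define inductively
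\[
W_k=V_kU_{k-1}(1+\Re g_k),\qquad U_k=U_{k-1}(1+\Re g_k)T_k,\qquad w_k=W_kT_k=V_kU_k .
\]
Here $Q_k,T_k,\psi_k$ are given by Lemma \ref{step} with $W=W_k$. For $k>k_0$, the polynomial $g_k$ is given by Lemma \ref{phase} with the following data. The points $x_\nu$ are the zeros of $\cos\psi_{k-1}$, which are $\pi/n_{k-1}$-separated by the first statement of Lemma \ref{step}. The numbers $y_\nu$ are the values at $x_\nu$ of the phase $\psi$ that corresponds to $W=V_kU_{k-1}$. Since $D[\cdot]$ is multiplicative,
\begin{equation}\label{nodes}
|\cos\psi_k(x_\nu)|\ge k^{-3}/5 .
\end{equation}

Let us check that Lemma \ref{step} applies at each step. The previous steps give $U_{k-1}\in\cR(Ck^4n_{k-1})$. So $V_kU_{k-1}\in\cR(21N_k)$ and $W_k\in\cR(5d_k)$. Next, $\lambda_j^{-1}\le T_j\le\lambda_j$ and $\prod_j(1\pm\|g_j\|_\infty)=1+o(1)$. By the first statement of Lemma \ref{back},
\begin{equation}\label{bounds}
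1-o(1)\le V_kU_{k-1},\ W_k,\ w_k\le2V_k^2\le e^{Cs_k}\le n_k .
\end{equation}

\emph{Passage to the limit.} We have
\[
w_{k+1}-w_k=U_k\cdot(V_{k+1}-V_k)+V_{k+1}U_k\cdot\Re g_{k+1}+W_{k+1}\cdot(T_{k+1}-1).
\]
In these three products, the second factors have gaps $J=L_k/2$, $d_{k+1}$ and $n_{k+1}/2$, respectively, and the first factors belong to $\cR(CJ/k^3)$. In each case $J/2>n_k$. By \eqref{gap}, the coefficients of $w_{k+1}-w_k$ with $|l|\le n_k$ are negligible. The same argument gives $\int w_{k_0}dm=\int V_{k_0}dm+o(1)=1+o(1)$.

By \eqref{bounds} and Lemma \ref{back}, the sequence $w_k$ is bounded in every $L^p$, $p<\infty$. Its Fourier coefficients converge, so it converges weakly to a weight $w\in\bigcap_{p<\infty}L^p$. This weight satisfies
\[
w\ge1-o(1),\qquad\int w\,dm=1+o(1),
\]
and $\max_{|l|\le n_k}|\hat w(l)-\hat w_k(l)|$ is negligible. For large $k_0=k_0(\delta)$, the normalization $\sigma$ of $w\,dm$ belongs to $S_\delta$. It changes the orthonormal polynomials only by the factor $1+o(1)$.

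\emph{The lower bound.} Let $k>k_0$, $n_k\le n<n_{k+1}$ and $z=e^{i\theta}$. If $\theta$ is within $k^{-3}/(10n_k)$ of a zero of $\cos\psi_{k-1}$, then $|\cos\psi_k(\theta)|\ge k^{-3}/10$ by \eqref{nodes}. Otherwise,
\[
|\cos\psi_{k-1}(\theta)|\gtrsim n_{k-1}\dist(\theta,\{x_\nu\})\gtrsim k^{-3}n_{k-1}/n_k .
\]
In both cases, $|\cos\psi_j(\theta)|\ge e^{-Cs_k}$ for some $j\in\{k-1,k\}$. By \eqref{Fk}, \eqref{bounds} and the first statement of Lemma \ref{step},
\[
|Q_j(z)|^2\cos^2\psi_j(\theta)\ge e^{-Cs_k}\bigl(1+u(e^{-1/N_j}z)\bigr).
\]
The right-hand side exceeds $1/n_j$, so the negligible error in the third statement of that Lemma can be absorbed. Harnack's inequality gives $u(e^{-1/N_j}z)\gtrsim(N_j/n)\,u((1-1/n)z)$. In view of \eqref{scales}, we arrive at
\begin{equation}\label{real}
\bigl(\Re\bigl(z^{-n_j/2}\phi_{n_j}(z,\sigma)\bigr)\bigr)^2\ge e^{-C\ln^\kappa n}\,u\bigl((1-1/n)z\bigr),\qquad n_j\le n .
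\end{equation}
This implies \eqref{main} for $n\ge n_{k_0+1}$. For smaller $n$, use $\cM_n\ge1$ and $u((1-1/n)z)\le2n$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

The second claim follows from Theorem \ref{th1}(b), applied to the Poisson kernel with pole at $z$. To prove \eqref{upper}, we may take $z=1$. We will use only the following consequence of the Steklov condition:
\begin{equation}\label{local}
\ln w\in L^1(\T),\qquad\inf_{0\le r<1}\cP[\ln w](r)>-\infty .
\end{equation}

Let $f_n$ be the Schur iterates of $\sigma$:
\[
\frac{1+zf_0(z)}{1-zf_0(z)}=\int\frac{\xi+z}{\xi-z}\,d\sigma(\xi),\qquad zf_{n+1}=\frac{f_n-\gamma_n}{1-\overline{\gamma}_nf_n},\qquad\gamma_n=f_n(0).
\]
Two known identities will be needed. Khrushchev's formula \cite[(1.18)]{khr} states that
\begin{equation}\label{khr}
|\phi_n^*|^2w=\frac{1-|f_n|^2}{|1-zb_nf_n|^2}\quad\text{a.e. on }\T,\qquad b_n=\phi_n/\phi_n^* .
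\end{equation}
Bessonov and Denisov \cite[Theorem 1 and Section 2]{bd} proved that, if $\ln w\in L^1(\T)$ and $z\in\D$, then
\begin{equation}\label{entropy}
\cK_n(z):=\ln\bigl(1-|zf_n(z)|^2\bigr)-\cP\bigl[\ln(1-|f_n|^2)\bigr](z)=\sum_{j\ge n}\ln\frac{1-|zf_j(z)|^2}{1-|f_j(z)|^2}.
\end{equation}
In particular, the entropy $\cK_n(z)$ is nonnegative and does not increase with $n$.

We parametrize the radius by hyperbolic length, $r(x)=\tanh(x/2)$, and put
\[
\Delta_n(x)=\ln\frac{1+|zf_n(z)|}{1-|zf_n(z)|}\bigg|_{z=r(x)},\qquad\eta_n(z)=\frac{(1-|z|^2)\,|(zf_n(z))'|}{1-|zf_n(z)|^2}.
\]
The function $\Delta_n$ is Lipschitz, and the Schwarz--Pick lemma gives
\begin{equation}\label{lip}
\Delta_n(0)=0,\qquad|\Delta_n'(x)|\le\eta_n(r(x))\le1\quad\text{a.e.}
\end{equation}

The first Lemma says that a large value of $\phi_j(1)$ makes $\Delta_j$ nearly maximal and leaves little entropy for later degrees.

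\begin{lemma}\label{ent1}
There is $C_\sigma$ such that, for $x\ge0$ and $j\le e^x$,
\[
\ln|\phi_j(1)|^2+\cK_j(r(x))\le\Delta_j(x)+C_\sigma\le x+C_\sigma .
\]
\end{lemma}

\begin{proof}
The functions $\phi_j^*$ and $1-zb_jf_j$ are outer. Taking the Poisson integral of the logarithm of \eqref{khr}, we get
\[
\ln|\phi_j^*(z)|^2+\cP[\ln w](z)+\cK_j(z)=\ln\frac{1-|zf_j(z)|^2}{|1-zb_j(z)f_j(z)|^2}\le\ln\frac{1+|zf_j(z)|}{1-|zf_j(z)|}.
\]
Take $z=r(x)$. By \eqref{radial}, $|\phi_j^*(r(x))|\ge(1+e^{-x})^{-j}|\phi_j(1)|\ge|\phi_j(1)|/e$. Now use \eqref{local} and \eqref{lip}.
\end{proof}

The second Lemma says that fast growth of $\Delta_n$ consumes entropy between the degrees $n$ and $2n$.

\begin{lemma}\label{ent2}
If $n(1-|z|)\ge3$, then $\eta_n(z)\le\frac14+5\bigl(\cK_n(z)-\cK_{2n}(z)\bigr)$.
\end{lemma}

\begin{proof}
Put $t=1-|z|$. For a given $j$, let
\[
b=\frac{1-|z|^2}{1-|zf_j(z)|^2},\qquad a=b|f_j(z)|^2=1-\frac{1-|f_j(z)|^2}{1-|zf_j(z)|^2}.
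\]
Then $a\le\cK_j-\cK_{j+1}$ by \eqref{entropy}, and $b=1-|z|^2+|z|^2a\le2t+a$. Since $zf_{j+1}$ is obtained from $f_j$ by an automorphism of $\D$, we have $(1-|z|^2)|f_j'|/(1-|f_j|^2)=\eta_{j+1}$. The product rule now gives
\[
\eta_j\le\sqrt{ab}+|z|\eta_{j+1},\qquad\sqrt{ab}\le a+\sqrt{2ta}\le5a+t/8 .
\]
Iterating from $j=n$ to $j=2n-1$, we obtain $\eta_n\le5(\cK_n-\cK_{2n})+\frac18+(1-t)^n$. The last term is at most $e^{-3}<\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that the inequality in \eqref{upper} fails for all large $n$. Then for every large $x$ there is $j=j(x)\le e^x$ with $\ln|\phi_j(1)|^2\ge x-x^\kappa/20-1$. Apply Lemma \ref{ent1} at the points $x$ and $\ln j$. For large $x$, it gives
\begin{equation}\label{three}
\cK_{j(x)}(r(x))\le\frac{x^\kappa}{10},\qquad x-\Delta_{j(x)}(x)\le\frac{x^\kappa}{10},\qquad x-\frac{x^\kappa}{10}\le\ln j(x)\le x .
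\end{equation}
Take $X$ large and let $Y=(5X)^\beta$, so that $Y^\kappa/10=X/2$. Consider
\[
x_i=Y/2+iX,\qquad j_i=j(x_i),\qquad0\le i\le Y/(2X).
\]
By the last relation in \eqref{three}, $j_{i+1}\ge2j_i$ and $j_0\ge e^{3X}$.

The function $x-\Delta_{j_i}(x)$ is nonnegative and nondecreasing by \eqref{lip}, and it is at most $X/2$ at $x_i\ge2X$. Therefore,
\[
\int_X^{2X}\eta_{j_i}(r(x))\,dx\ge\Delta_{j_i}(2X)-\Delta_{j_i}(X)\ge X/2 .
\]
Since $1-r(x)\ge e^{-2X}$ on this interval, Lemma \ref{ent2} applies and gives
\[
\int_X^{2X}(\cK_{j_i}-\cK_{2j_i})(r(x))\,dx\ge X/20 .
\]
There are at least $Y/(2X)$ ranges $[j_i,2j_i)$, and they are disjoint. Summing over $i$, we get
\[
\int_X^{2X}\cK_{j_0}(r(x))\,dx\ge Y/40 .
\]
On the other hand, $j(x)\le j_0$ for $x\in[X,2X]$. The first relation in \eqref{three} then yields $\cK_{j_0}(r(x))\le\cK_{j(x)}(r(x))\le X^\kappa/5$. Thus $5^\beta X^\beta=Y\le8X^{1+\kappa}$. This is impossible, because $1+\kappa=\beta$ and $5^\beta>5^{3/2}>8$.
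\end{proof}

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\sigma\in S_\delta$, take $u$ from Theorem \ref{th1}(a), and fix $0<s<t$. By Harnack's inequality and the mean value property, the set
\[
\mathcal A_l=\{z\in\T:u((1-2^{-l})z)\ge2^{2sl}\}
\]
is covered by $O(2^{(1-2s)l})$ arcs of length $2^{-l}$. Since $\cM_n$ is monotone in $n$,
\[
\{\overline\chi_\sigma\ge t\}\subset\bigcap_q\bigcup_{l\ge q}\mathcal A_l,\qquad\{\underline\chi_\sigma\ge t\}\subset\bigcup_q\bigcap_{l\ge q}\mathcal A_l .
\]
So the first set has Hausdorff dimension at most $1-2s$, and the second has packing dimension at most $1-2s$. Letting $s\to t$ proves necessity.

For sufficiency, fix rational numbers $0<s<t<1/2$ and let $E=\{a\ge t\}$. If $\dim_HE<1-2s$, there are arcs $I_i$ with $\sum|I_i|^{1-2s}<\infty$ that cover each point of $E$ infinitely often. Let $\nu$ be the measure that places the mass $|I_i|^{1-2s}$ at the center of each $I_i$. For every $z\in E$, we have $\cP[\nu]((1-1/n)z)\gtrsim n^{2s}$ for infinitely many $n$.

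If the packing dimension of $E$ is less than $1-2s$, then $E$ is a countable union of sets of upper box dimension less than $1-2s$. For each of these sets, let $\{I_i\}$ be the union over $l$ of its minimal covers by arcs of length $2^{-l}$. The same definition gives a finite measure $\nu$ for which the same bound holds on that set for all $n$.

In either case we have countably many measures. Add them with positive coefficients to obtain a probability measure, and apply Theorem \ref{th1}(b) to its Poisson integral. (If $a\equiv0$, there is nothing to prove.)
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We may assume that $\int\rho=1$. For $w(\theta)=\pi\rho(\cos\theta)|\sin\theta|$, Szeg\H o's formula \cite[Theorem 11.5]{szego} reads
\begin{equation}\label{map}
P_n(\cos\theta)=\Bigl(\frac2{1-\gamma_{2n-1}}\Bigr)^{1/2}\Re\bigl(z^{-n}\phi_{2n}(z,w\,dm)\bigr),\qquad n\ge1 .
\end{equation}
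If $\inf\rho>0$, then $\gamma_n\to0$, and \eqref{local} holds along every radius that does not end at $\pm1$. So the upper bound follows from Section 3.

For the lower bounds, choose $u$ as in the proofs of Theorem \ref{th2} and Corollary \ref{cor1}, and replace it by $(u(z)+u(\bar z))/2$. Then $F_k$ has real Taylor coefficients and $V_k$ is even. Suppose that $W_{k-1}$ and $U_{k-1}$ are even. The phase $\psi_{k-1}$ is odd, and $|\cos\psi_{k-1}|=1$ at $0$ and $\pi$. Hence the points $x_\nu$ come in pairs $\pm x_\nu$ with opposite $\xi_\nu$, and $\Re g_k$ is even. It follows that $W_k$, $T_k$ and $U_k$ are even too.

By induction, the density of the measure $\sigma$ from Theorem \ref{th1}(b) is even. It corresponds to a weight $\rho\ge\delta/\pi$, and the claims follow from \eqref{real} and \eqref{map}.
\end{proof}

\section{Appendix: proofs of Lemma \ref{reg} and Lemma \ref{back}}

\begin{proof}[Proof of Lemma \ref{reg}]
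Statement (i) is immediate, the extension of $\bar f$ being $\overline{f(\bar\theta)}$. For (ii), integrate $f'/f$ along vertical segments and then shift the contour in the integral for $\hat f(l)$. For (iii), recall that $|f'|\le2\Re f/R$ at the center of a disk of radius $R$ in which $\Re f>0$.

To get (iv), put $g=f'/f$. The logarithmic derivative of $D[f]$ in $\theta$ is $\sum_{l>0}\hat g(l)e^{il\theta}$. On every horizontal line with $|\Im\theta|\le1/(2N)$, it is the Riesz projection of the restriction of $g$ to that line. There $|g|\le N$ and, by Cauchy's estimate, $|g'|\le2N^2$. Splitting the singular integral at distance $1/N$ shows that the projection is $O(N\ln N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{back}]
We majorize $|G_k|$ by averages of Riesz-type products, which have the required spectral gaps. Then we apply a concave function to bring the size down to $e^{Cs_k}$.
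\smallskip

\emph{The products.} In this proof, $L_{k_0-1}=1$. For $j\ge k_0-1$, let
\[
t_j=\frac{L_j}{N_{j+1}},\qquad\Pi_j(y)=\frac{\sinh t_j}{\cosh t_j-\cos y},\qquad\text{and put}\qquad B_k(\theta)=\prod_{j=k_0-1}^{k-1}\Pi_j(L_j\theta).
\]
The Poisson kernel $\Pi_j$ has mean $1$ and is at most $3/t_j$. It is at least $1/(2t_j)$ for $|y|\le t_j$. Since $\prod_{j=k_0-1}^{k-1}t_j^{-1}=N_k\prod_{j=k_0}^{k-1}j^{-16}$,
\begin{equation}\label{B}
\|B_k\|_\infty\le\prod_{j=k_0-1}^{k-1}\|\Pi_j\|_\infty\le3N_k,\qquad B_k(\theta)\ge(2k^{16})^{-k}N_k\quad\text{for }|\theta|\le1/N_k .
\end{equation}
By Lemma \ref{reg}(iii), $\Pi_j(L_j\theta)\in\cR(4N_{j+1})$, so $B_k\in\cR(5N_k)$. As $B_k$ is positive on the real line, $|\arg B_k|\le1$ in the strip $|\Im\theta|<1/(5N_k)$. In particular, $\Re B_k>0$ there. Also,
\[
\bigl|\|B_{k+1}\|_1-\|B_k\|_1\bigr|\le\sum_{q\ne0}|\hat B_k(qL_k)|
\]
is negligible. Since $\|B_{k_0}\|_1=1$, we have $\|B_k\|_1\le2$ for all $k$.

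Let $h_k=e^{-s_k}|G_k|$ on $\T$. The function $G$ is the Schwarz integral of a probability measure, so $\|G_k\|_1\lesssim\ln N_k$ and
\[
\epsilon:=\sum_{k\ge k_0}\|h_k\|_1=o(1).
\]
Because $G_k\in\cR(4N_k)$, its modulus changes by a factor of at most $e^4$ over a distance $1/N_k$. By \eqref{B} and $k\ln k=o(s_k)$,
\begin{equation}\label{major}
B_k*h_k\ge e^{-2s_k}|G_k| .
\end{equation}

\emph{The concave function.} With an absolute constant $A$ to be fixed shortly, define
\[
\Theta(x)=1+\sum_{l\ge1}e^{Al}\frac x{x+e^{s_l}} .
\]
In the right half-plane, $\Theta$ is analytic, $\Re\Theta\ge1$, and $|\Theta(x)|\le1+C_A|x|$. On $[0,\infty)$ it is increasing and concave. For $x\ge0$, let $l=l(x)$ be the least positive integer with $x\le e^{s_l}$. Since $s_j-s_l\ge(j-l)^\beta$ for $j>l$,
\begin{equation}\label{Theta}
\Theta(x)\le C_Ae^{Al}\le C_A'\exp\bigl(A\ln^\kappa(1+x)\bigr).
\end{equation}
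We claim that $A$ can be chosen so that, at every point of $\T$,
\begin{equation}\label{cost}
\lambda_{k_0}\cdots\lambda_k\le\Theta(x),\qquad\text{where}\quad x=\sum_{j=k_0}^kB_j*h_j .
\end{equation}
Indeed, \eqref{major} gives $e^{-3s_j}|G_j|\le xe^{-s_j}$ for $j\le k$. By the first bound in \eqref{lambda}, the factors with $j\ge l$ contribute at most $\exp(4xe^{-s_l})\le e^4$. For $j<l$ we have $|\ell_j|\le\ln(1+x)+2\le4s_l$, and the second bound in \eqref{lambda} gives $\lambda_j\le C(l/j)^{4\beta}$. These factors contribute at most $C^l(l^l/l!)^{4\beta}\le e^{Cl}$.

Thus the product in \eqref{cost} is at most $1+Cx$ if $l=1$, and at most $e^{Cl}$ if $l\ge2$, with $C$ independent of $A$. In the first case $\Theta(x)\ge1+e^Ax/(2e)$, and in the second $\Theta(x)\ge e^{A(l-1)}/2$. So \eqref{cost} holds for a large absolute $A$, which we now fix.
\smallskip

\emph{The functions $V_k$.} Let $y_k,y_{k+1},\ldots$ be independent random variables, uniformly distributed on $[0,2\pi)$. Put
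\[
H_k(\theta;y_k,y_{k+1},\ldots)=\sum_{j=k_0}^k(B_j*h_j)(\theta)+\sum_{j>k}\int B_k(\theta-x)\,h_j(x)\prod_{q=k}^{j-1}\Pi_q(y_q-L_qx)\,dm(x).
\]
Let $\mathcal V_k(\theta,y_k)$ be the expectation of $\Theta(H_k)$ over $y_{k+1},y_{k+2},\ldots$, and define
\[
V_k(\theta)=\int\mathcal V_k(\theta,y)\,dm(y).
\]
In the strip $|\Im\theta|<1/(5N_k)$, every term of $H_k$ is analytic and has positive real part. For each fixed $y_k$, the sum of the suprema of their moduli over the strip has expectation $O(N_{k+1})$, by \eqref{B} and Lemma \ref{reg}(ii). Therefore $\mathcal V_k(\cdot,y_k)$ and $V_k$ are analytic in the strip, have positive real part, and are $O(N_{k+1})$. By Lemma \ref{reg}(iii), they belong to $\cR(20N_k)$.

The lower bound in the first statement follows from \eqref{cost}, since $H_k\ge x$. By Jensen's inequality,
\[
V_k\le\Theta(\overline H_k),\qquad\text{where}\quad\overline H_k=\sum_{j\ge k_0}B_{\min(j,k)}*h_j,\qquad\|\overline H_k\|_\infty\le3\epsilon N_k,\qquad\|\overline H_k\|_1\le2\epsilon .
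\]
Now \eqref{Theta} and \eqref{scales} give $V_k\le C\exp(A\ln^\kappa n_k)\le e^{Cs_k}$. The third statement follows from $1\le\Theta(x)\le1+Cx$ and $\Theta(x)^p\le C_p(1+x)$.

For the second statement, observe that
\[
H_{k+1}(\theta;y_{k+1},\ldots)=H_k(\theta;L_k\theta,y_{k+1},\ldots),\qquad\text{so}\qquad V_{k+1}(\theta)=\mathcal V_k(\theta,L_k\theta).
\]
Expand $\mathcal V_k(\theta,y)=\sum_qv_q(y)e^{iq\theta}$. Then
\[
V_{k+1}(\theta)-V_k(\theta)=\sum_q\Bigl(v_q(L_k\theta)-\int v_q\,dm\Bigr)e^{iq\theta}.
\]
The $q$-th term has spectrum in $q+L_k(\mathbb Z\setminus\{0\})$, so the terms with $|q|\le L_k/2$ do not contribute to the frequencies $|l|<L_k/2$. The sum of the remaining terms is negligible, because $\|v_q\|_\infty\lesssim N_{k+1}e^{-|q|/(20N_k)}$.

Finally, if $u(\bar z)=u(z)$, then all $h_j$ are even. Changing the signs of $x$ and of all $y_q$ shows that $V_k$ is even.
\end{proof}

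\end{document}
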